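\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Trapping and localization length in quantum chains\\ with any number of quanta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum breather is an extended state on a uniform anharmonic chain, but a defect can pin it. We prove that an attractive impurity, a twist or a bend does so for every number of quanta $N\ge2$ and every anharmonicity, and we express the localization length exactly in terms of binding energies and breather bands. On every branched network whose bonds are at least as strong as those of the chain, anharmonicity strictly shortens this length. For weaker bonds it can lengthen it. With two quanta on a twisted or bent chain, the sharp threshold is a bond of relative strength $1/2$.
\end{abstract}

\section{Introduction}

Nonlinearity can confine the energy of a classical lattice to a few sites, and the resulting discrete breather can be captured where the lattice is twisted or bent \cite{ei86,Kiv03}. Its quantum counterpart on a uniform chain is a bound cluster of quanta, spread evenly over all sites \cite{seg94}. Eilbeck and Palmero \cite{EP} found numerically, for two quanta on 19 sites, that an impurity, a twist or a bend pins this cluster. In the last two cases they saw that anharmonicity strengthens the localization already present in the harmonic chain.

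Later work treated a few more quanta numerically \cite{more}, edge states by strong coupling expansions \cite{PHF}, and two quanta with a harmonic impurity \cite{ZBK}. For any number of quanta, binding has been shown on the uniform lattice \cite{KM}, and on a chain that is harmonic except at one site \cite{Brand}. Sharp decay rates for many-body ground states are known in the continuum \cite{CS}, and the role of topology for classical ground states on metric graphs is studied in \cite{AST}. We know of no earlier proof of trapping, or of its enhancement, for the geometries of \cite{EP}. Here we prove both for a much larger class of geometries, and show that the enhancement has limits.

We consider a connected network $G$ made of a finite core and finitely many semi-infinite chains, the leads, of which there is at least one. The distance of site $j$ from the core is $|j|$. The quantum discrete nonlinear Schr\"odinger Hamiltonian is
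\begin{equation}
\hat H=-\sum_j\tfrac12\gamma_j b_j^\dag b_j^\dag b_jb_j
-\sum_{\text{bonds }\{i,j\}}\epsilon_{ij}(b_i^\dag b_j+b_j^\dag b_i),
\end{equation}
with $\epsilon_{ij}>0$ and $\gamma_j\ge\gamma>0$. Outside the core, $\epsilon_{ij}=1$ and $\gamma_j=\gamma$.

Three cases come from \cite{EP}. The chain with an impurity is $\mathbb Z$ with $\gamma_0=\gamma_{\rm im}$. The twisted chain is two copies of $\mathbb Z$ whose origins are joined by a bond of strength $\alpha$; closing its leads in pairs gives a figure-of-eight. The bent chain is $\mathbb Z$ with a bond $\alpha$ between the sites $\pm1$. A wedge angle $\theta$ corresponds to $\alpha=\frac12(1-\cos\theta)^{-1}$.

For $N$ quanta at positions $x=(x_1,\dots,x_N)$, $-\hat H$ acts on $\ell^2(G^N)$ as
$$
A_N=K+\sum_{i<l}\gamma_{x_i}\delta_{x_i,x_l},
$$
where $K$ moves one quantum along one bond. This matrix is symmetric, nonnegative and irreducible. Its norm $\lambda_N$ is therefore the top of its spectrum, is monotone in the entries, and is the growth rate of any diagonal element of $A_N^m$ or $e^{tA_N}$. If $\lambda_N$ is an eigenvalue, it is simple and its normalized eigenvector $\psi$ is positive, hence bosonic. Thus $-\lambda_N$ is the ground state energy. We put $\lambda_0=0$, and call the breather \emph{trapped} if $\lambda_N$ is an isolated eigenvalue.

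On the uniform chain $\mathbb Z$ we write $\Lambda_k$ for $\lambda_k$. Let $\omega_m(j)$ be the element of $A_k^m$ on that chain between $(0,\dots,0)$ and $(j,\dots,j)$. The breather band at imaginary momentum is
\begin{equation}\label{band}
\Lambda_k(s)=\limsup_{m\to\infty}\Big(\sum_{|j|\le m}e^{sj}\omega_m(j)\Big)^{1/m}.
\end{equation}
This function is even and log-convex, with $\Lambda_k(0)=\Lambda_k$. Also $\Lambda_k(s)\ge e^{s/k}$, since $\omega_{km}(m)\ge1$. So it takes each value above $\Lambda_k$ exactly once for $s>0$. The familiar one- and two-quanta bands \cite{seg94} give
$$
\Lambda_1(s)=2\cosh s,\qquad \Lambda_2(s)=\sqrt{\gamma^2+16\cosh^2(s/2)}.
$$

We measure localization by the decay of the mean occupation $n_j=\langle b_j^\dag b_j\rangle$. In the harmonic network $n_j\propto e^{-2\kappa_0|j|}$, where $2\cosh\kappa_0=\lambda_1$, and $\kappa_0=0$ means that there is no trapping. The following results hold for all $N\ge2$ and $\gamma>0$.

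\medskip\noindent
(A) \emph{The breather is trapped if and only if $\lambda_N>\Lambda_N$. In that case, along every lead,}
\begin{equation}\label{rate}
-\lim_{|j|\to\infty}\frac{\log n_j}{2|j|}=\kappa=\min_{1\le k\le N}\kappa_k,
\qquad \Lambda_k(\kappa_k)=\lambda_N-\lambda_{N-k},\quad\kappa_k>0.
\end{equation}
\emph{If the leads are cut, and their ends left free or joined in pairs, the ground states converge to $\psi$ as the lengths grow.}

\medskip\noindent
(B) \emph{If all $\epsilon_{ij}\ge1$ and some site has at least three neighbors, the breather is trapped and $\kappa>\kappa_0$. When $\epsilon_{ij}=1$ and $\gamma_j=\gamma$ throughout, the only networks that do not trap are the infinite and semi-infinite straight chains.}

\medskip\noindent
(C) \emph{Every impurity with $\gamma_{\rm im}>\gamma$, and every twist or bend with $\alpha>0$, traps the breather. For a twist or bend with $N=2$, the inequality $\kappa>\kappa_0$ holds for all $\gamma>0$ if and only if $\alpha\ge\frac12$. For a twist with any fixed $N$ and $\gamma$, $\kappa=O(\alpha^2)$ as $\alpha\to0$, whereas $\kappa_0\sim\alpha/2$.}

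\medskip
In (\ref{rate}), $\kappa_k$ describes the escape of $k$ quanta as one cluster while the others stay behind. We treat general networks first, and then the three special chains.

\section{Localization in a general network}

This section proves (A). The leads contain arbitrarily long straight segments, so $\lambda_k\ge\Lambda_k$, and $\Lambda_N$ lies in the essential spectrum of $A_N$. Hence $\lambda_N>\Lambda_N$ is necessary for trapping.

\paragraph{Splitting the cluster costs energy.} We claim that
\begin{equation}\label{super}
\lambda_N>\lambda_{N-k}+\lambda_k,\qquad 0<k<N.
\end{equation}
We use the moment representation known from the parabolic Anderson model \cite{CM}. If $\log\xi$ is normal with mean $-h\gamma_j/2$ and variance $h\gamma_j$, then $\mathbb E\,\xi^n=e^{h\gamma_jn(n-1)/2}$. Insert independent factors of this kind, one for each site and time step $h$, in the Trotter product for $e^{tA_N}$. Its diagonal element at $(j,\dots,j)$ becomes $\mathbb E\,Z^N$, where $Z\ge0$ is a one-quantum amplitude. This is log-convex in $N\ge0$. Letting $h\to0$ and then $t\to\infty$ shows that $\lambda_N$ is convex in $N$.

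Moreover $\lambda_2>2\lambda_1$. If $\lambda_1=2$, this follows from $\Lambda_2>4$. If $\lambda_1>2$, there is a harmonic ground state, and we use its tensor square as a trial function. So the increments of $\lambda_N$ are nondecreasing and the second exceeds the first, which gives (\ref{super}).

\paragraph{Distant quanta decouple.} Following the method of exponential weights \cite{CT}, put $B=e^{s|x_1|}A_Ne^{-s|x_1|}$ with $s\ge0$. On the uniform chain put $B_k=e^{sx_1}A_ke^{-sx_1}$, with spectral radius $r_k(s)$. Let
$$
\tau>\max_{1\le k\le N}\,[r_k(s)+\lambda_{N-k}].
$$
Then for each large $m$ there is an $R$ such that
\begin{equation}\label{cut}
\|B^mu\|\le\tau^m\|u\|\qquad\text{if $u$ is supported in }|x_1|>R.
\end{equation}
For $s=0$ it is enough that $u$ be supported in $\max_i|x_i|>R$.

To see this, take $n$ disjoint shells of $2m+3$ consecutive values of $|j|$, all between $0$ and $R$. For one of them, the part of $u$ with a quantum in that shell has norm at most $\sqrt{N/n}\,\|u\|$. Split the rest of $u$ according to which quanta lie on the core side of the shell, and on which lead each of the other $k\ge1$ lies. In $m$ steps no quantum reaches the middle of the shell, so these pieces stay orthogonal. On each piece $B$ is bounded entrywise by $B_k\otimes1+1\otimes A_{N-k}$, since identifying the leads only adds interactions. This operator has spectral radius at most $r_k+\lambda_{N-k}$. Choosing first $m$ and then $n$ large proves (\ref{cut}).

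Now assume $\lambda_N>\Lambda_N$. By (\ref{super}) we may take $\tau<\lambda_N$ at $s=0$. Then $A_N^m$ is the sum of a finite rank operator and one of norm at most $\tau^m$, so $\lambda_N$ is an isolated eigenvalue. This is the usual HVZ mechanism, cf.\ \cite{KM}.

The estimate at $s=0$ also holds on the finite networks in (A), once their leads are longer than $R$. Their top eigenvalues $\lambda'$ satisfy $\liminf\lambda'\ge\lambda_N$, and their ground states have norm at most $(\tau/\lambda')^m$ in the region $\max_i|x_i|>R$. These states therefore form a precompact family. Every limit is a nonnegative eigenvector of $A_N$ with eigenvalue at least $\lambda_N$, and so equals $\psi$.

\paragraph{The uniform chain.} Let $C_k(s)$ be the zero momentum block of $B_k$, acting on the coordinates $y_i=x_i-x_1$. It dominates the other blocks entrywise, so its spectral radius is $r_k(s)$. Its element $C_k^m(0,0)$ is the sum in (\ref{band}). The shell argument, applied to the distances $|y_i|$, bounds its essential spectral radius by $\max_{1\le l<k}[r_l(s)+\Lambda_{k-l}]$. Here $l$ counts the quanta that stay with the first one, itself included.

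If $r_k$ exceeds this bound, the resolvent of $C_k$ has a pole of modulus $r_k$. Some element of $C_k^m$ then has growth rate $r_k$, and by irreducibility so does $C_k^m(0,0)$. Hence
\begin{equation}\label{alt}
r_k(s)=\Lambda_k(s)\quad\text{or}\quad r_k(s)\le r_l(s)+\Lambda_{k-l}\ \text{ for some }1\le l<k.
\end{equation}
At $s=0$, the same bound and (\ref{super}) show that $\Lambda_k$ is an isolated eigenvalue of $C_k(0)$, as is known from \cite{KM}. Its positive normalized eigenvector $\phi$ is the free breather.

\paragraph{The decay rate.} Let $0\le s<\min_k\kappa_k$. By (\ref{super}) and (\ref{alt}), the smallest $k$ that maximizes $r_k(s)+\lambda_{N-k}$ has $r_k(s)=\Lambda_k(s)$. The maximum is therefore below $\lambda_N$, and (\ref{cut}) holds for both $B$ and $A_N$ with $2\tau^m<\lambda_N^m$. For $w=\min(e^{s|x_1|},n)$ we have $wA_N^mw^{-1}\le A_N^m+B^m$ entrywise. Thus
$$
\lambda_N^m\|w\psi\|\le2\tau^m\|w\psi\|+\text{const},
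$$
with a constant independent of $n$. So $e^{s|x_1|}\psi\in\ell^2$, and $n_j=O(e^{-2s|j|})$.

Conversely, let $s>\kappa_k$ for some $k$. Choose $\delta>0$ such that $\mu=\lambda_N-\lambda_{N-k}+\delta<\Lambda_k(s)$. The Perron vector $\chi\ge0$ of a large finite submatrix of $A_{N-k}$ satisfies $A_{N-k}\chi\ge(\lambda_{N-k}-\delta)\chi$ pointwise. For $x\in G^k$ put $g(x)=\sum_y\psi(x,y)\chi(y)>0$. Dropping the interaction between the two groups gives $A_kg\le\mu g$ pointwise.

By (\ref{band}) there are $m$ and $l$ with $e^{sl}\omega_m(l)>\mu^m$. Here $l>0$, because $\omega_m(l)\le\Lambda_k^m\le\mu^m$. Let $g_j$ be the value of $g$ when all $k$ quanta are at distance $j$ along a given lead. For $j>m$,
$$
g_{j+l}\ge\mu^{-m}\omega_m(l)\,g_j\ge e^{-sl}g_j .
$$
Hence $n_j\ge g_j^2/\|\chi\|^2\ge ce^{-2sj}$ with $c>0$. This completes the proof of (A).

\section{The branched chain}

To prove (B), we lay the cluster along a ray and let its outermost quantum explore the branches. Multiplying a free state by an envelope is a familiar device in binding problems \cite{GLL}. The point here is the choice of coordinate for the envelope.

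Describe $k\ge2$ quanta on $\mathbb Z$ by the position $\min_ix_i$ and the shape $\sigma$, where $\sigma_l=x_l-\min_ix_i$. As a matrix on shapes,
$$
C_k(0)=X_0+X_-+X_+ ,
$$
where $X_-$ contains the hops that change $\min_i x_i$, and $X_+$ those that change $\max_i x_i$. No hop changes both.

Consider a tree with all $\epsilon_{ij}\ge1$ and $\gamma_j\ge\gamma$. Fix an end of it, and let $p(v)$ be the next site after $v$ towards that end. To a site $v$ and a shape $\sigma$ assign the configuration $x_i=p^{\sigma_i}(v)$. This map is one-to-one. For $F,\varphi\ge0$, let $u=F(v)\varphi(\sigma)$ on its image and $u=0$ elsewhere. Each term of $X_0+X_+$ occurs on the tree with $v$ fixed, and with at least the same weight. Each term of $X_-$ occurs with $v$ moving along a bond $\{v,p(v)\}$, and every bond has this form for exactly one $v$. Therefore
\begin{equation}\label{tree}
\langle u,A_ku\rangle\ge\langle\varphi,(X_0+X_+)\varphi\rangle\|F\|^2
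+\tfrac12\langle\varphi,X_-\varphi\rangle\langle F,A_1F\rangle .
\end{equation}
For the free breather $\varphi=\phi$ this reads
\begin{equation}\label{envelope}
\langle u,(A_k-\Lambda_k)u\rangle\ge\tfrac12\langle\phi,X_-\phi\rangle\langle F,(A_1-2)F\rangle .
\end{equation}

\paragraph{Trapping.} The fork is the chain $1,2,\dots$ with two further sites $0$ and $0'$ attached to site $1$. Every network in (B) contains a fork, since a geodesic ray from a site passes through only one of its neighbors. By monotonicity it suffices to show that $\lambda_N>\Lambda_N$ on the fork with uniform parameters. Note that the harmonic fork has $\lambda_1=2$ and does not trap.

Take $F(0)=F(0')=\frac12$, and let $F$ fall linearly from $F(1)=1$ to zero in $n$ steps. Then $\langle F,(A_1-2)F\rangle=-1/n$. The function $u$ in (\ref{envelope}) vanishes at $y=(0,0',1,\dots,1)$. However, $(A_Nu)(y)\ge u(0,1,\dots,1)=c>0$, with $c$ independent of $n$. For $u'=u+t\delta_y$ with $t>0$,
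\begin{equation}\label{gain}
\langle u',(A_N-\Lambda_N)u'\rangle\ge-O(1/n)+2ct-\Lambda_Nt^2 .
\end{equation}
This is positive for small $t$ and large $n$, so the breather is trapped.

A network in which no site has three or more neighbors is an infinite or semi-infinite chain. With uniform parameters it has $\lambda_N=\Lambda_N$, which settles the classification in (B).

\paragraph{Enhancement.} If $\lambda_1=2$ we already have $\kappa>0=\kappa_0$, so assume $\lambda_1>2$. By (\ref{super}), $\kappa_1>\kappa_0$. It remains to treat $\kappa_k$ for $k\ge2$.

Let $\tilde G$ be the universal covering tree of $G$, with the lifted parameters, and let $\rho=\lambda_1(\tilde G)$. Closed $k$-quanta paths from a given configuration on $\tilde G$ project to distinct closed paths on $G$ of at least the same weight. Hence $\lambda_k(G)\ge\lambda_k(\tilde G)$. Optimizing (\ref{tree}) on $\tilde G$ gives $\lambda_k\ge\|X_0+X_++\frac12\rho X_-\|$. Reflection of shapes exchanges $X_-$ and $X_+$, so by the triangle inequality
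\begin{equation}\label{ends}
\lambda_k\ge\|X_0+\cosh(s_*/2)(X_-+X_+)\|,\qquad\cosh(s_*/2)=\frac{\rho+2}4 .
\end{equation}

Now multiply each hop that moves either extreme position by $\pm1$ by the factor $e^{\pm s_*/2}$. A path from $(0,\dots,0)$ to $(j,\dots,j)$ acquires the factor $e^{s_*j}$, so the new matrix on shapes has spectral radius at least $\Lambda_k(s_*)$. The spectral radius is at most the numerical radius, which for a nonnegative matrix is the norm of its symmetric part. That symmetric part is the matrix in (\ref{ends}). Thus $\lambda_N-\lambda_{N-k}\ge\lambda_k\ge\Lambda_k(s_*)$, and we obtain a bound independent of $N$ and $\gamma$:
\begin{equation}
\cosh(\kappa_k/2)\ge\frac{\rho+2}4,\qquad 2\le k\le N.
\end{equation}
Since $\cosh(\kappa_0/2)=\frac12\sqrt{\lambda_1+2}$, statement (B) follows once we show that
\begin{equation}\label{need}
\lambda_1<\tfrac14\rho^2+\rho-1 .
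\end{equation}
If $G$ is a tree, then $\rho=\lambda_1>2$ and (\ref{need}) holds.

If $G$ has a cycle, we need to bound $\lambda_1$ in terms of $\rho$. (For related bounds involving the degrees, see \cite{cover}.) Fix $t>\rho$. For an oriented bond $(v,w)$ of $G$, remove one of its lifts from $\tilde G$. Let $y_{vw}$ be $\epsilon^2=\epsilon_{vw}^2$ times the diagonal element of $(t-A_1)^{-1}$ at the root of the branch on the side of $w$. Schur's complement formula gives
$$
d_v:=t-\sum_wy_{vw}>0,\qquad y_{vw}(d_w+y_{wv})=\epsilon^2 .
$$
In particular $y_{vw}\ge\epsilon^2/t$. Put $z=\sqrt{y_{vw}y_{wv}}/\epsilon$, so that $1/t\le z<1$ and $d_wy_{vw}=\epsilon^2(1-z^2)$. Let $\beta=t/(t+1)$ and $c_{vw}=y_{vw}(1+\beta d_v)$. Since $\beta(1+z)\ge1$ and $\epsilon\ge1$,
\begin{align*}
c_{vw}c_{wv}&=[y_{vw}+\beta\epsilon^2(1-z^2)]\,[y_{wv}+\beta\epsilon^2(1-z^2)]\\
&\ge[\epsilon z+\beta\epsilon^2(1-z^2)]^2\ge\epsilon^2 .
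\end{align*}
Thus $2\epsilon F(v)F(w)\le c_{vw}F(v)^2+c_{wv}F(w)^2$ for real $F$. Summing over bonds,
$$
\lambda_1\le\sup_v\,(t-d_v)(1+\beta d_v)\le\frac{(1+\beta t)^2}{4\beta}
=\frac{t^2+t}4+\frac12+\frac1{4t(t+1)} .
$$
Letting $t\to\rho$, we see that (\ref{need}) holds if $3\rho(\rho+1)(\rho-2)>1$. The two directions round the cycle, and a path from it out along a lead, lift to three disjoint rays from one site of $\tilde G$. Such a junction has norm at least $3/\sqrt2$. So $\rho>2.1$, the condition is met, and (B) is proved.

\section{The straight chain with an impurity}

Use (\ref{envelope}) on $\mathbb Z$ with $F(j)=\max(0,1-|j|/n)$, for which the right side is $-O(1/n)$. An impurity adds at least $(\gamma_{\rm im}-\gamma)\phi(0)^2$ to the left side. So $\lambda_N>\Lambda_N$ whenever $\gamma_{\rm im}>\gamma$, and the breather is trapped. Here $\kappa_0=0$, so the effect is purely anharmonic.

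For $N=2$ the impurity has rank one, and the usual Green function condition determines $\lambda_2$:
$$
\frac1{\gamma_{\rm im}-\gamma}=\frac1{2\pi}\int_{-\pi}^{\pi}
\frac{dp}{\sqrt{\lambda_2^2-16\cos^2(p/2)}-\gamma}.
$$
Formula (\ref{rate}) becomes
\begin{equation}
\cosh\kappa=\min\Big(\frac{\lambda_2}2,\ \frac{\lambda_2^2-\gamma^2}8\Big)-1 .
\end{equation}
As $\gamma_{\rm im}$ increases, the mechanism changes exactly once, at $\lambda_2=2+\sqrt{\gamma^2+4}$. Below this point the decay is set by the escape of the bound pair, and above it by the escape of a single quantum.

\section{The twisted chain}

Place the trial function of the previous section on one strand. Let $y$ have one quantum at the origin of the other strand, and the rest at the origin of the first. Then (\ref{gain}) holds with $c=\alpha\phi(0)$, so every twist traps. By (B), $\kappa>\kappa_0$ for all $N\ge2$ and $\gamma>0$ when $\alpha\ge1$. This includes the value $\alpha=1$ used in \cite{EP}.

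\paragraph{Two quanta, $\alpha<\frac12$.} Let $P$ project on the doubly occupied sites. Then $PKP=0$ and $PK^2P=2Q$, where $(Qf)_i=\sum_j\epsilon_{ij}^2(f_i+f_j)$. For $\gamma>\|K\|$, the Birman--Schwinger condition is $\gamma\|P(\lambda_2-K)^{-1}P\|=1$. Expanding the resolvent gives
$$
\lambda_2^2=\gamma^2+4\|Q\|+O(\gamma^{-1}).
$$
So $2+2\cosh\kappa_2\to\|Q\|$ as $\gamma\to\infty$, while $\kappa_1\to\infty$.

The network has a symmetry that exchanges the ends of the extra bond. As $Q$ has nonnegative entries, its norm can be computed on even functions. There $Q$ equals $2+A_1$, with $\alpha$ replaced by $2\alpha^2$. Therefore
\begin{equation}\label{strong}
\lim_{\gamma\to\infty}\kappa(\alpha)=\kappa_0(2\alpha^2).
\end{equation}
The harmonic ground state is $q^{|j|}$, with $q=e^{-\kappa_0}$ and $\alpha=1/q-q$, so $\kappa_0$ increases strictly with $\alpha$. For $\alpha<\frac12$, strong anharmonicity thus gives $\kappa<\kappa_0$.

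\paragraph{Two quanta, $\frac12\le\alpha\le1$.} Since $\kappa_1>\kappa_0$ by (\ref{super}), we need only show that $\lambda_2>M:=\Lambda_2(\kappa_0)$. Define $a\in(0,\sqrt q)$ by the first of the equations
\begin{equation}\label{param}
\gamma=(1+q)\Big(\frac1a-\frac aq\Big),\qquad M=(1+q)\Big(\frac1a+\frac aq\Big);
\end{equation}
the second then follows. If $a\ge q$, then $M\le\lambda_1+2<2\lambda_1<\lambda_2$, so we may assume $a<q$. On the uniform chain, the symmetric function equal to $q^xa^{y-x}$ for $x\le y$ solves $A_2u=Mu$. We also put
$$
\eta=2(a+1/a)-M=(1-q)(1/a-a/q)>0 .
$$

For positions $|x|\le|y|$, take
$$
u=\begin{cases}
q^{|x|}a^{|y|-|x|}&\text{on the same strand, }xy\ge0,\\
a^{|x|+|y|}&\text{on the same strand, }xy<0,\\
w\,a^{|x|+|y|}&\text{on different strands.}
\end{cases}
$$
Away from the crossing, $(A_2-M)u/u$ equals $0$, $\eta$ and $\eta$ in the three cases. Each quantum at an origin adds $a-a/q+\alpha w$ to this ratio in the first case, and $a-1/a+\alpha/w$ in the third. Put $S=(1+a^2)/(1-a^2)$ and drop the positive contribution of the second case. This gives
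$$
\frac{\langle u,(A_2-M)u\rangle}{4S}\ge a-\frac aq+2\alpha w-w^2\Big(\frac1a-a-\frac{\eta S}2\Big).
$$
Since $S>1$ and $q>\frac13$, the last bracket is less than $(1+q)/(2a)$. With $w=2\alpha a/(1+q)$, the right side therefore exceeds $a\alpha(2\alpha-1)/(1+q)\ge0$, as required.

\paragraph{Weak twists, any $N$.} Let $E(p)$ be the top of the spectrum of the block of $A_N$ with momentum $p$ on the uniform chain. We first show that, for some $c>0$,
\begin{equation}\label{mass}
E(p)\le\Lambda_N-c\,(2-2\cos p).
\end{equation}
For a normalized Bloch function $f$ of momentum $p$, the equation for $\phi$ gives
$$
\Delta:=\Lambda_N-\langle f,A_Nf\rangle=\sum\phi(x)\phi(x')\Big|\frac{f(x)}{\phi(x)}-\frac{f(x')}{\phi(x')}\Big|^2 ,
$$
summed over hops $\{x,x'\}$ modulo translations. The function $|f|$ has zero momentum and no larger $\Delta$. As $\Lambda_N$ is a simple isolated eigenvalue of $C_N(0)$, there is a $\Delta_0>0$ such that $\Delta\le\Delta_0$ implies $|f(0)|\ge\phi(0)/2$. In that case, keep only $N$ hops leading from $(0,\dots,0)$ to $(1,\dots,1)$. The Cauchy--Schwarz inequality gives $\Delta\ge c|1-e^{ip}|^2$. Taking $c\le\Delta_0/4$ covers the other case and proves (\ref{mass}).

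Near $p=0$, $E(p)$ is a simple eigenvalue, even and analytic in $p$. Continuing to imaginary $p$ gives $r_N(s)\ge\Lambda_N+cs^2/2$ for small $s$. The second alternative in (\ref{alt}) is then excluded, by (\ref{super}) and $r_l(s)\le\|B_l\|\to\Lambda_l$. Hence
\begin{equation}\label{curv}
\Lambda_N(s)\ge\Lambda_N+cs^2/2\qquad\text{for small }s.
\end{equation}

Now write a state on the twisted chain as $u+u'$, where $u$ has all quanta on a common strand and $u'$ has quanta on both. At $\alpha=0$, (\ref{super}) gives $A_N\le\Lambda_N-g$ on states of the second kind, with $g>0$. The extra bond contributes $\alpha Y$, where
$$
\|Y\|\le N,\qquad\langle u,Yu\rangle=0,\qquad\|Yu\|^2\le N\sum_i\langle u,\delta_{x_i,0}u\rangle .
$$
Let $N\alpha\le g/2$, and use $2\alpha|\langle u',Yu\rangle|\le\frac12g\|u'\|^2+2\alpha^2\|Yu\|^2/g$. With the triangle inequality and permutation symmetry, this bounds $\lambda_N$ by the norm of $A_N+\nu\delta_{x_1,0}$ on the uniform chain, where $\nu=2N^2\alpha^2/g$. By (\ref{mass}), that operator is bounded above by a one-particle impurity problem in $x_1$, so
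$$
\lambda_N-\Lambda_N\le\sqrt{4c^2+\nu^2}-2c=O(\alpha^4).
$$
Now (\ref{curv}) gives $\kappa\le\kappa_N=O(\alpha^2)$, whereas $\sinh\kappa_0=\alpha/2$.

\section{The bent chain}

In the trial function of Section 4, the extra bond adds at least
$$
2\alpha\,u(-1,-1,\dots,-1)\,u(1,-1,\dots,-1)
$$
to the left side of (\ref{envelope}). This has a positive limit as $n\to\infty$, so every bend traps. By (B), $\kappa>\kappa_0$ for all $N\ge2$ and $\gamma>0$ when $\alpha\ge1$, that is, when $\theta\le\pi/3$.

The harmonic ground state equals $q^{|j|-1}$ at sites $j\ne0$ and $U$ at the vertex, where
$$
q=e^{-\kappa_0},\qquad U=\frac{2q}{1+q^2},\qquad\alpha=\frac{1-q^2}{q(1+q^2)} .
$$
Again $\kappa_0$ increases strictly with $\alpha$. The derivation of (\ref{strong}) applies unchanged, so $\kappa<\kappa_0$ for $N=2$, $\alpha<\frac12$ and large $\gamma$.

It remains to treat $N=2$ with $\frac12\le\alpha\le1$, for which $\frac12<q<\frac7{10}$. Define $a$, $M$ and $\eta$ as in and after (\ref{param}). As before, we need $\lambda_2>M$ and may assume $a<q$. Take $u$ even under exchange and reflection, with $u(0,0)=U$ and, for $x,y\ge1$,
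$$
u(x,y)=q^{x-1}a^{y-x}\ \ (x\le y),\qquad u(0,y)=Va^y,\qquad u(-x,y)=Wa^{x+y-1},
$$
where $V=(1+q)/(1+q^2)$ and $W=2\alpha/(1+q)$. The residual $r=(A_2-M)u$ is
\begin{align*}
r(x,y)&=(\delta_{x,1}+\delta_{y,1})\,a(V+\alpha W-1/q)\,u(x,y),\\
r(-x,y)&=[\eta aW+(\delta_{x,1}+\delta_{y,1})(aV+\alpha-W)]\,a^{x+y-2},\\
r(0,y)&=[1+aW-(q+a^2/q)V]\,a^{y-1}+\delta_{y,1}(U-V+\alpha aV),\\
r(0,0)&=4aV-2a(1+1/q)U .
\end{align*}
Put $T=1/(1-a^2)$ and $D=2V+2\alpha W-1/q-W^2-qV^2$. Substituting the values of $V$ and $W$ gives $D=\frac34qW^2$. Summing the geometric series and dropping the positive term $2\alpha aV^2$, we find
\begin{align*}
\frac{\langle u,r\rangle}{2a}\ge{}&2T\Big(D+2aVW-\frac{a^2V^2}q\Big)+(1-q)\Big(1-\frac{a^2}q\Big)T^2W^2\\
&+4UV-2V^2-\Big(1+\frac1q\Big)U^2 .
\end{align*}
At $a=0$ the right side equals $2\alpha(2\alpha-1)/(1+q)\ge0$. Using $T-1=a^2T$, $T^2\ge T$ and $a<q$, we see that it exceeds this value by at least
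$$
a^2TW^2\Big(\frac{3q}2-\frac{(1-q)^2}q\Big)+2aTV(2W-V).
$$
The first term is positive because $q>\frac12$. The second is positive because $2W-V=(4-5q-q^2)/(q+q^3)$ and $q<\frac7{10}$. So $\lambda_2>M$, which completes the proof of (C). For two quanta, anharmonicity of every strength shortens the localization length precisely when $\theta\le\pi/2$.

For very sharp bends the enhancement disappears, for every $N$. Indeed
$$
2\cosh\kappa\le\lambda_N-\lambda_{N-1}\le\lambda_1+\tfrac12\gamma N(N-1),
$$
so $\kappa-\kappa_0\to0$ as $\theta\to0$. The same trend was observed in \cite{EP}.

Our measure of localization is the decay rate of the occupation. The figures in \cite{EP} show individual coefficients near the defect, so the reversal found here for weak bonds does not contradict them. The threshold $\alpha=\frac12$ has been established only for two quanta. For $N\ge3$ we have proved enhancement when $\alpha\ge1$, and the exact threshold remains open.

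\end{document}
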